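# Canonical representation and trace completeness for the algebra of synchronous atomic steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayes, Colvin, Meinicke, Winter and Velykis showed that commands of their synchronous refinement algebra can be unfolded by one step. Such unfoldings do not determine a command. We represent commands as greatest solutions of systems of one-step equations, and prove that the greatest solution of a countable system depends only on its traces. This gives completeness theorems for the trace semantics, covering tests, abort and infinite behaviour. The existing axioms are incomplete, and one extra inequality makes them complete for finite terms. We also prove that the axiom $a^\infty\parallel b^\infty=(a\parallel b)^\infty$ is independent, answering the question left open in the original paper.

## 1. Previous results and what is new

We use the order convention of the recent papers: $c\le d$ means that $c$ refines $d$. Choice is $\vee$, magic is $0$, abort is $\top$, and nil is $1$.

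The canonical representation theorem [1, Theorem 1] says that a command built from tests, atomic steps and abort has the form
$$c=t\vee s\top\vee\bigvee_i a_ic_i \tag{1}$$
for tests $t,s$, steps $a_i$ and some commands $c_i$. Later versions of the algebra keep this one-step statement. It is the "expanded form" axiom of [4, 5] and the "unrolled form" of [6]. Repeating (1) does not characterise $c$: both $a^*$ and $a^\omega$ solve $x=1\vee ax$.

Infinite behaviour is handled by the axiom
$$a^\infty\parallel b^\infty=(a\parallel b)^\infty\qquad(a,b\text{ steps}). \tag{I}$$
Its independence is posed as an open question in [1], and it remains an axiom in [3, 5]. The axioms are known to be sound for Aczel traces [4, 5, 7]. I know of no completeness theorem for them.

The closest completeness results concern other algebras. Wagemaker et al. [9] showed that Prisacariu's synchronous Kleene algebra [8] is incomplete, and gave a complete replacement for regular languages of finite words. Complete axiomatisations of ω-regular languages are given in [10, 11] and, with intersection, in [12]. These do not treat abort-strict synchronisation or non-regular behaviour.

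This paper proves three things.

* **Representation (Theorem 1).** The unfoldings (1) can be chosen so that they determine the command. Finite terms have a finite normal form without parallel composition or either conjunction.
* **Canonicity and completeness (Theorem 2).** The value of a countable representation depends only on its traces. We identify exactly which laws for $\parallel$ are needed for completeness.
* **Sharpness (Theorem 3).** Axiom (I) is independent but insufficient, and countability cannot be dropped.

Completeness here means that a refinement valid for traces holds in all models. Terms have no command variables. Infinite conjunctions, and recursion other than iteration and guarded tail recursion, are not covered. As in [2–6], sequential composition distributes over nonempty choices on the left; this was optional in [1].

## 2. Definitions and results

### 2.1 Axioms

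A *synchronous refinement algebra* (SRA) satisfies the following laws, taken from [1–5].

* **(A1)** Commands form a complete lattice in which binary meets distribute over all joins and binary joins over all meets. This is how we read "complete distributive lattice". Complete distributivity is not assumed.
* **(A2)** Sequential composition is a monoid with unit $1$. It preserves all joins in its left argument and nonempty joins in its right argument, and $\top c=\top$.
* **(A3)** Tests form a Boolean sublattice with bounds $0,1$, closed under joins, and $tc\wedge t'd=(t\wedge t')(c\wedge d)$. Hence $tt'=t\wedge t'$.
* **(A4)** Steps form a Boolean sublattice with bounds $0,\alpha$. Each $ta$ is a step, $ac\wedge bd=(a\wedge b)(c\wedge d)$, and $ac\wedge1=0$.
* **(A5)** Each $\otimes\in\{\parallel,\Cap\}$ is commutative, preserves nonempty joins, sends pairs of steps to steps, and satisfies
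$$\top\otimes c=\top,\qquad t\otimes t'=tt',\qquad tc\otimes td=t(c\otimes d),$$
$$ac\otimes bd=(a\otimes b)(c\otimes d),\qquad ac\otimes1=0.$$
Weak conjunction also satisfies $c\Cap c=c$ and $a\Cap b=a\wedge b$.

Complements of tests and steps are written $\bar t$ and $\bar a$. The iterations are
$$c^*=\mu x.\,1\vee cx,\qquad c^\omega=\nu x.\,1\vee cx,\qquad c^\infty=\nu x.\,cx.$$
We assume neither (1) nor (I).

The law $\top\parallel c=\top$ follows [3–6]. Paper [1] instead postulates $c\parallel0=0$, although its appendix uses $\mathcal E\parallel\top=\top$ for the identity step $\mathcal E$. These two are incompatible, since they give $1\le\top\parallel1=\top\parallel\mathcal E\parallel1=\top\parallel0=0$. We prove independence of (I) under both conventions.

### 2.2 Systems and terms

A *system* $M$ is a directed multigraph with a root $r$, edges labelled by steps, and a pair of tests $\langle t_i,s_i\rangle$ at each node $i$. Its equations are
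$$x_i=t_i\vee s_i\top\vee(Ax)_i,\qquad\text{where }(Ax)_i=\bigvee_{i\xrightarrow{a}j}ax_j .$$
Write $[M]$ and $\mathrm{Fin}(M)$ for the root values of the greatest and least solutions. Write $\mathrm{Inf}(M)$ for the root value of the greatest solution of $x=Ax$. A system is *countable* if it has countably many nodes.

The *product* $M\otimes N$ has pairs of nodes as its nodes, and is rooted at the pair of roots. Node $(i,j)$ carries $\langle t_it_j,\ s_i\vee s_j\rangle$. Edges $i\xrightarrow{a}i'$ and $j\xrightarrow{b}j'$ give an edge $(i,j)\to(i',j')$ labelled $a\otimes b$.

*Terms* are built from tests, steps, $\top$ and systems (with $M$ denoting $[M]$). The operations are arbitrary choice, binary $\wedge$, sequential composition, $\parallel$, $\Cap$ and the three iterations. A term is *countable* if all its choices and systems are countable. It is *finite* if its choices are finite and it contains no systems.

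We consider two strengthenings of (I):
$$(c\parallel d)^\infty\le c^\infty\parallel d^\infty\qquad\text{for }c,d\le\alpha\alpha^*, \tag{R}$$
$$\mathrm{Inf}(M\parallel N)\le \mathrm{Inf}(M)\parallel\mathrm{Inf}(N)\qquad\text{for countable }M,N. \tag{S}$$
Each contains one half of (I). The other half always holds, because $a^\infty\parallel b^\infty$ solves $x=(a\parallel b)x$.

**Theorem 1 (representation).** Every term $e$ has an explicitly constructed system $M_e$, countable if $e$ is, with the following properties in every SRA.

1. The command $e$ is the root value of a solution of $M_e$. In particular, $e\le[M_e]$.
2. We have $e=[M_e]$ in each of these cases:
   * (a) $e$ does not contain $\parallel$;
   * (b) $e$ is finite and (R) holds;
   * (c) $e$ is countable and (S) holds.
3. In case (b),
$$e=\bigvee_{k=1}^{m}R_k(t_k\vee s_k\top)\ \vee\ \bigvee_{l=1}^{n}U_lV_l^\infty ,$$
where $t_k,s_k$ are tests and $R_k,U_l,V_l$ are ordinary regular expressions over steps.

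The root equation in part 1 is exactly (1).

### 2.3 Traces

An *event graph* $G$ is a directed multigraph of *states* and *events*, with a partial commutative operation $\parallel$ on events. Whenever $g\parallel h$ is defined, $g$, $h$ and $g\parallel h$ have the same source and the same target. Let $g\Cap g=g$, with $\Cap$ undefined on distinct events.

*Aczel's graph* has events $\pi(p,q)$ and $\epsilon(p,q)$ for all states $p,q$. On events with equal endpoints, $\pi\parallel\epsilon=\pi$, $\epsilon\parallel\epsilon=\epsilon$, and $\pi\parallel\pi$ is undefined. One-state graphs describe event-based synchronisation.

A *$G$-algebra* is an SRA with join-preserving Boolean homomorphisms from sets of states to tests and from sets of events to steps. Write $\hat q$ and $\hat g$ for the images of singletons. We require:

* $\hat g=\hat p\,\hat g\,\hat q$ for each event $g:p\to q$;
* $\hat g\parallel\hat h=\widehat{g\parallel h}$, or $0$ if $g\parallel h$ is undefined.

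Terms and systems *over $G$* use sets of states as tests and sets of events as steps.

A *trace* is a nonempty finite path of $G$ (incomplete), an infinite path, or a finite path $u$ marked as terminated ($u\checkmark$) or aborted ($u\dagger$). A marked path may have length zero, in which case it is a state. A set of traces is *closed* if it contains all nonempty finite prefixes of its paths and, along with $u\dagger$, every trace whose path extends $u$.

The closed sets, ordered by inclusion, form the *trace model* $\mathbb T_G$. Its constants and operations are the closures of the following sets.

* A test consists of the traces $q\checkmark$ for its states, and a step of the traces $g\checkmark$ for its events.
* $cd$ consists of the non-terminated traces of $c$, and all $u\theta$ with $u\checkmark\in c$ and $\theta\in d$ starting where $u$ ends.
* $c\otimes d$ consists of the eventwise products of traces of $c$ and $d$ with the same initial state, length and kind. It also contains $(u\otimes v)\dagger$ when $u\dagger$ is in one operand and $v$ is in the other or has length zero.

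Axioms (A1)–(A5) follow directly from these definitions, and $\mathbb T_G$ is a $G$-algebra. For Aczel's graph it is the model described in [3, 5].

A path $g_1g_2\cdots$ of $G$ *follows* an equally long path of $M$ labelled $a_1a_2\cdots$ if $g_n\in a_n$ for all $n$. Let $\mathrm{tr}(M)$ be the closure of the set consisting of:

* the nonempty paths that follow a path from the root;
* the traces $u\checkmark$ (respectively $u\dagger$) such that $u$ follows a path from the root to some $j$ and ends in a state of $t_j$ (respectively $s_j$).

**Theorem 2 (canonicity and completeness).** Let all terms and systems be over $G$, and let $C$ be a $G$-algebra.

1. If $N$ is countable and $\mathrm{tr}(M)\subseteq\mathrm{tr}(N)$, then $[M]\le[N]$ in $C$.
2. Suppose $e\le f$ in $\mathbb T_G$, where $e$ is any term. Then $e\le f$ in $C$ in each of these cases:
   * (a) $f$ is countable and does not contain $\parallel$;
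   * (b) $f$ is finite and $C$ satisfies (R);
   * (c) $f$ is countable and $C$ satisfies (S).
3. The model $\mathbb T_G$ satisfies (R) and (S). The conclusion of (b) holds for all such $e,f$ if and only if $C$ satisfies the instances of (R) in which $c,d$ are regular expressions over steps that do not accept the empty word. The conclusion of (c) holds for all such $e,f$ if and only if $C$ satisfies (S) for systems over $G$.
4. Given finite $G,e,f$, deciding whether $e\le f$ holds in all $G$-algebras satisfying (R) is EXPSPACE-complete.

Over a countable state space, a rely/guarantee specification is a countable term without $\parallel$. Relies and guarantees are iterations, and a postcondition is a choice over initial states. So by 2(a), whenever a term satisfies such a specification in the trace model, it does so in every $G$-algebra, even without (I).

**Theorem 3 (sharpness).**

1. Axiom (I) is independent of the other axioms of [1]. It is also independent of (A1)–(A5) together with the other axioms of [3, 4, 5].
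2. The latter axioms, with (I) included, do not imply the trace-valid equation $(\pi\epsilon)^\infty\parallel(\epsilon\pi)^\infty=\pi^\infty$. Here $\pi$ and $\epsilon$ are the sets of all program and environment events.
3. Countability cannot be omitted from Theorem 2(1) or 2(2a), even if (S) holds.

## 3. Constructing the systems

For a word $u$ of commands, let $\hat u$ be its product. By (A1) there is a least $z$ with $c\le d\vee z$; call it $c\setminus d$. We use coinduction freely: if $x\le F(x)$ and $F$ is monotone, then $x\le\nu F$.

The first lemma is the vector form of the usual isolation law.

**Lemma 4.** Let $A$ be given by a graph labelled with arbitrary commands, and let $A^\infty$ be the greatest solution of $x=Ax$. The least solution of $x=d\vee Ax$ is
$$f_i=\bigvee_{i\xrightarrow{u}j}\hat u\,d_j,$$
where the join ranges over finite paths. The greatest solution is $f\vee A^\infty$. For any command $c$, the greatest solution of $x=dc\vee Ax$ is $(f\vee A^\infty)c$.

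*Proof.* By (A2), $f$ is a solution, and every solution dominates its summands. Also $f\vee A^\infty$ is a solution. Given any solution $x$, put $z_i=x_i\setminus f_i$. Then
$$x\le d\vee A(f\vee z)=f\vee Az.$$
Thus $z\le Az$, so $z\le A^\infty$ and $x\le f\vee A^\infty$.

The vector $A^\infty\top$ solves $x=Ax$ and dominates $A^\infty$, so it equals $A^\infty$. Hence $A^\infty c=A^\infty\top c=A^\infty$. This gives the last claim. ∎

In particular,
$$[M]=\mathrm{Fin}(M)\vee\mathrm{Inf}(M),\qquad c^*=\bigvee_n c^n,\qquad c^\omega=c^*\vee c^\infty .$$

We now define $M_e$ by induction on $e$. For each construction we check two properties:

* **(P)** Any solutions of the operand systems yield a solution of the new system, whose root value is the operation applied to their root values.
* **(Q)** The value $[\,\cdot\,]$ of the new system is the operation applied to the values $[\,\cdot\,]$ of the operands.

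Below, $x$ is a solution of $M$ and $y$ is a solution of $N$.

**Primitives.** A test $t$ is the single node $\langle t,0\rangle$, and $\top$ is the single node $\langle0,1\rangle$. A step $a$ is $\langle0,0\rangle\xrightarrow{a}\langle1,0\rangle$. A system represents itself.

**Choice.** Take the disjoint union and add a new root. Its right-hand side is the join of the right-hand sides of the old roots. Both properties are immediate.

**Sequence.** Let $r'$ be the root of $N$. Take the disjoint union, rooted at the root of $M$. Give each node $i$ of $M$ the tests $\langle t_it_{r'},\ s_i\vee t_is_{r'}\rangle$, and add an edge $i\xrightarrow{t_ib}j$ for each $r'\xrightarrow{b}j$.

Given a solution $y$ on $N$, the equations on $M$ say
$$z_i=(t_i\vee s_i\top)\,y_{r'}\vee(Az)_i .$$
They are solved by $z=xy_{r'}$, which gives (P). Lemma 4 gives (Q).

**Infinite iteration.** To form $M^\infty$, give node $i$ the tests $\langle0,\ s_i\vee t_i(t_r\vee s_r)\rangle$, and add an edge $i\xrightarrow{t_ib}j$ for each original edge $r\xrightarrow{b}j$. In terms of the original data, the new equations are
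$$z_i=t_i\big((t_r\vee s_r)\top\vee(Az)_r\big)\vee s_i\top\vee(Az)_i. \tag{2}$$

For (P), put $c=x_r$ and $z=xc^\infty$. Then $z_r=c^\infty$ and
$$z_i=t_iz_r\vee s_i\top\vee(Az)_i. \tag{3}$$
Since $t_r\top\le c\,t_r\top$, we have $t_r\top\le c^\infty$, so $t_rz_r=t_r\top$. Thus (3) at the root reads $z_r=(t_r\vee s_r)\top\vee(Az)_r$. Substituting this into (3) gives (2).

For (Q), let $z$ be any solution of (2). The equation at the root simplifies to the same formula for $z_r$, so $z$ satisfies (3). Lemma 4 gives $z_r\le[M]z_r$. Hence $z_r\le[M]^\infty$.

**Other iterations.** Put $M^*=\bigvee_nM^n$ and $M^\omega=M^*\vee M^\infty$, using the constructions above.

**Meet.** By (A1), (A3) and (A4),
$$x_i\wedge y_j=t_it_j\vee s_iy_j\vee s_jx_i\vee\bigvee_{i\xrightarrow{a}i',\ j\xrightarrow{b}j'}(a\wedge b)(x_{i'}\wedge y_{j'}).$$
The system $M\wedge N$ consists of copies of $M$ and $N$ and all pairs $(i,j)$, and is rooted at the pair of roots. The equation for $z_{ij}$ is the one displayed, with $z_{i'j'}$ in place of $x_{i'}\wedge y_{j'}$. In the summands $s_iy_j$ and $s_jx_i$ we replace $y_j$ and $x_i$ by their right-hand sides, so that the equation has the required form. This gives (P).

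For any solution $(x,y,z)$, the vector $x'_i=x_i\vee\bigvee_jz_{ij}$ satisfies $x'_i\le t_i\vee s_i\top\vee(Ax')_i$. So the root value of $z$ is at most $[M]$, and symmetrically at most $[N]$. This gives (Q).

**Synchronisation.** Use the product $M\otimes N$. By (A5), $0\otimes s\top=s(0\otimes\top)=s\top$ for every test $s$. Expanding $y_j$ therefore gives $0\otimes y_j=s_j\top$. Splitting with $1=s_i\vee\bar s_i$ gives
$$s_i\top\otimes y_j=s_i(\top\otimes y_j)\vee(0\otimes\bar s_iy_j),$$
which lies between $s_i\top$ and $(s_i\vee s_j)\top$. The symmetric statement holds for $x_i\otimes s_j\top$. Also $t\otimes ac\le1\otimes ac=0$. Consequently
$$x_i\otimes y_j=t_it_j\vee(s_i\vee s_j)\top\vee\bigvee_{i\xrightarrow{a}i',\ j\xrightarrow{b}j'}(a\otimes b)(x_{i'}\otimes y_{j'}).$$
This is (P). It implies $\mathrm{Fin}(M\otimes N)\le[M]\otimes[N]\le[M\otimes N]$, so (Q) reduces to
$$\mathrm{Inf}(M\otimes N)\le[M]\otimes[N]. \tag{4}$$

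For $\parallel$ and countable systems, (4) follows from (S).

For $\Cap$, let $z$ be the vector defining $k=\mathrm{Inf}(M\Cap N)$. The vector $x'_i=\bigvee_jz_{ij}$ satisfies $x'\le Ax'$, so $k\le\mathrm{Inf}(M)$. Likewise $k\le\mathrm{Inf}(N)$. Hence $k=k\Cap k\le[M]\Cap[N]$.

This proves parts 1, 2(a) and 2(c) of Theorem 1.

## 4. Comparing infinite behaviour

In an abstract algebra, $\mathrm{Inf}(M)$ need not be the join of the values of individual infinite paths (see §7.3). The next lemma nevertheless lets us compare systems path by path. Its proof adapts the Rasiowa–Sikorski construction [13], with ordinal ranks as in the μ-calculus [14].

Let $W(M)$ be the set of label sequences of infinite paths from the root. Put
$$\mathrm{Pre}(M)=\bigvee_{r\xrightarrow{u}j}\hat u\,0\ \le\ \mathrm{Fin}(M).$$
Call $a_1a_2\cdots\in W(M)$ *live* if $a_1\cdots a_n\top\not\le\mathrm{Pre}(M)$ for every $n$.

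**Lemma 5.** Let $M$ be any system and $N$ a countable system. Suppose that for every live $a_1a_2\cdots\in W(M)$ there is $b_1b_2\cdots\in W(N)$ with $a_n\le b_n$ for all $n$. Then
$$\mathrm{Inf}(M)\le\mathrm{Pre}(M)\vee\mathrm{Inf}(N).$$

*Proof.* Let $A,B$ be the operators of $M,N$, and $r,r'$ their roots. Put $x=A^\infty$, $y=B^\infty$ and $o=\mathrm{Pre}(M)$. On vectors indexed by the nodes of $N$, define
$$H(v)_j=\bigwedge_{j\xrightarrow{b}k}(\bar b\top\vee bv_k).$$
Let $v$ be the least fixed point of $H$. It is the eventual value of the ordinal sequence $v^0=0$, $v^{\beta+1}=H(v^\beta)$, with joins at limits.

*Step 1: $\alpha^\infty\le y_j\vee v_j$.* Put $z_j=\alpha^\infty\setminus v_j$. By (A1),
$$(Bz)_j\vee v_j\ \ge\ \bigwedge_{j\xrightarrow{b}k}\big(\bar b\top\vee b(z_k\vee v_k)\big)\ \ge\ \alpha^\infty ,$$
since $\bar b\alpha^\infty\vee b\alpha^\infty=\alpha^\infty$. Hence $z\le Bz$, so $z\le y$.

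Coinduction also gives $\bigvee_ix_i\le\alpha^\infty$. It therefore suffices to prove $x_r\wedge v_{r'}\le o$. Suppose this fails.

*Step 2: choosing a path and ranks.* Enumerate all pairs $(m,j)$, with $m\in\mathbb N$ and $j$ a node of $N$, without repetition and so that $(m,j)$ precedes $(m+1,j)$. The pair with index $n\ge0$ then has $m\le n$.

We construct commands $p_0\ge p_1\ge\cdots$ and a path $r=i_0\xrightarrow{a_1}i_1\xrightarrow{a_2}\cdots$ such that
$$p_n\not\le o,\qquad p_n\le u_nx_{i_n},\qquad\text{where }u_n=a_1\cdots a_n.$$
Start with $p_0=x_r\wedge v_{r'}$.

At stage $n$, take the pair $(m,j)$ with index $n$. If $p_n\wedge u_mv_j^\beta\not\le o$ for some $\beta$, let $\rho(m,j)$ be the least such $\beta$, and let $p$ be the corresponding meet. Otherwise leave $\rho(m,j)$ undefined and let $p=p_n$.

In either case $p\not\le o$ and
$$p\le u_nx_{i_n}=u_n0\vee\bigvee_{i_n\xrightarrow{a}i}u_nax_i .$$
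Since $u_n0\le o$, (A1) gives an edge with $p\wedge u_nax_i\not\le o$. Use that edge next, and let this meet be $p_{n+1}$.

The ranks have two properties.

* Every defined $\rho(m,j)$ is a successor. It is nonzero because $u_m0\le o$. It is not a limit because $c\mapsto p_n\wedge u_mc$ preserves nonempty joins.
* If $p_l\le u_mv_j^\gamma$ for some $l$, then $\rho(m,j)$ is defined and is at most $\gamma$. Indeed, at the stage $n$ treating $(m,j)$, we have $p_n\wedge u_mv_j^\gamma\ge p_{\max(n,l)}\not\le o$.

*Step 3: infinite descent.* The chosen word is live, since $p_n\le u_n\top$. So $N$ has a path $r'=k_0\xrightarrow{b_1}k_1\xrightarrow{b_2}\cdots$ with $a_n\le b_n$ for all $n$. The rank $\rho(0,k_0)$ is defined because $p_0\le v_{r'}$.

Suppose $\rho(m,k_m)=\gamma+1$. For large $l$, using (A4),
$$p_l\ \le\ u_ma_{m+1}\top\ \wedge\ u_m\big(\bar b_{m+1}\top\vee b_{m+1}v^\gamma_{k_{m+1}}\big)\ =\ u_{m+1}v^\gamma_{k_{m+1}} .$$
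So $\rho(m+1,k_{m+1})$ is defined and is at most $\gamma$. We obtain an infinite descending sequence of ordinals, a contradiction. ∎

For a set $U$ of words of steps, put $\hat U=\bigvee_{u\in U}\hat u$. Let $V^{\mathbb N}$ be the set of infinite concatenations of words from $V$.

**Corollary 6.** Let $M$ be countable. Let $U_l,V_l$ be finitely many nonempty countable sets of nonempty words of steps. Put $X=\bigcup_lU_lV_l^{\mathbb N}$ and $c=\bigvee_l\hat U_l\hat V_l^\infty$.

1. If $X\subseteq W(M)$, then $c\le[M]$.
2. If $W(M)\subseteq X$, then $\mathrm{Inf}(M)\le\mathrm{Fin}(M)\vee c$.

*Proof.* Form a system $F$ with a root and nodes $h_l$. Add a separate path from the root to $h_l$ for each word of $U_l$, and a separate cycle at $h_l$ for each word of $V_l$. Then $W(F)=X$. Eliminating intermediate nodes from $x=Ax$ leaves $x_{h_l}=\hat V_lx_{h_l}$ and $x_r=\bigvee_l\hat U_lx_{h_l}$. Thus $\mathrm{Inf}(F)=c$.

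Apply Lemma 5 in each direction. For part 1, note that every nonempty finite path of $F$ extends to an infinite one, so $\mathrm{Pre}(F)\le\mathrm{Pre}(M)$. ∎

## 5. Finite terms

Let $L(M)$ consist of $W(M)$ and the words $u\langle t_j,s_j\rangle$ for finite paths $r\xrightarrow{u}j$. Call $M$ *regular* if $L(M)$ uses a finite alphabet, its finite words form a regular language, and $W(M)$ is accepted by a Büchi automaton.

We use the standard closure properties of these languages. We also use Büchi's theorem that an ω-regular language is a finite union of sets $UV^{\mathbb N}$, with $U,V$ regular sets of nonempty words [15].

**Lemma 7.** If $e$ is finite, then $M_e$ is regular.

*Proof.* The primitives are regular. Suppose $M,N$ are regular, and put $L=L(M)$ and $K=L(N)$. Their tests generate a finite Boolean algebra. Let $\phi$ merge each test pair into the following letter, if there is one, by the rules
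$$\langle t,s\rangle\langle t',s'\rangle\mapsto\langle tt',\,s\vee ts'\rangle,\qquad \langle t,s\rangle\,b\mapsto tb .$$
This is a finite-state transduction, whose state is the pending test pair.

Let $L_+$ be $L$ without its one-letter word. In a concatenation, let an infinite word absorb everything after it. Cutting paths at the added edges gives
$$L(MN)=\phi(LK),\qquad L(M^\infty)=\phi\Big(L\,\big(L_+^*\langle0,t_r\vee s_r\rangle\cup L_+^{\mathbb N}\big)\Big).$$
Apart from one-letter words, $L(M\vee N)=L\cup K$ and $L(M^*)=\phi(L^*\langle1,0\rangle)$.

The language $L(M\otimes N)$ is obtained by combining equally long words of $L$ and $K$ letter by letter. The same holds for $L(M\wedge N)$, which also contains the words $(u\wedge v)(sb)w$ where $|u|=|v|$, $u\langle t,s\rangle$ is in one language and $vbw$ is in the other. Product automata recognise these languages, with a switch to a single component in the last case. ∎

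**Proof of Theorem 1(2b).** By §3 and Lemma 7, it remains to prove (4) for $\parallel$ when $M,N$ are countable and regular.

Take Büchi automata for $W(M)$ and $W(N)$. For a state $p$ of the first, let $U_p$ be the set of nonempty words leading from an initial state to $p$. Let $V_p$ be the set of nonempty words leading from $p$ to $p$ through an accepting state. Define $U'_q,V'_q$ likewise for the second automaton. By Corollary 6(1), when these sets are nonempty,
$$\hat U_p\hat V_p^\infty\le[M],\qquad \hat U'_q(\hat V'_q)^\infty\le[N].$$

Let $U_{pq}$ be the set of letterwise products $u\parallel u'$ of equally long words $u\in U_p$ and $u'\in U'_q$. Define $V_{pq}$ in the same way.

A word of $W(M\parallel N)$ is the letterwise product of two accepted words. Fix accepting runs for them. Some pair $(p,q)$ occurs at infinitely many positions of the two runs. Choose an infinite subsequence of positive such positions so that both runs visit accepting states between consecutive ones. This shows
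$$W(M\parallel N)\subseteq\bigcup_{p,q}U_{pq}V_{pq}^{\mathbb N},$$
where pairs with an empty factor are omitted.

By (A5), $\widehat{u\parallel u'}\,(c\parallel d)=\hat uc\parallel\hat u'd$. Using this and (R),
$$\hat U_{pq}\hat V_{pq}^\infty\le\hat U_{pq}(\hat V_p\parallel\hat V'_q)^\infty\le\hat U_{pq}\big(\hat V_p^\infty\parallel(\hat V'_q)^\infty\big)\le\hat U_p\hat V_p^\infty\parallel\hat U'_q(\hat V'_q)^\infty\le[M]\parallel[N].$$
Corollary 6(2) and $\mathrm{Fin}(M\parallel N)\le[M]\parallel[N]$ now give (4). ∎

**Proof of Theorem 1(3).** By (A2), $X\mapsto\hat X$ preserves union, concatenation and star of nonempty languages. So for nonempty regular $X$, the command $\hat X$ is the value of a regular expression over steps.

Group the summands of $\mathrm{Fin}(M_e)$ by their final test pair. By Lemma 7 this gives the first join of the normal form. Now write $W(M_e)=\bigcup_lU_lV_l^{\mathbb N}$ by Büchi's theorem. The two parts of Corollary 6 give
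$$e=[M_e]=\mathrm{Fin}(M_e)\vee\bigvee_l\hat U_l\hat V_l^\infty .\qquad∎$$

## 6. Proof of Theorem 2

For a finite path $u$ of $G$, let $\hat u$ be the product of its events, or $\hat q$ if $u$ is the state $q$. Give the finite traces $u$, $u\checkmark$ and $u\dagger$ the values $\hat u0$, $\hat u$ and $\hat u\top$, respectively. In every $G$-algebra,
$$\mathrm{Fin}(M)=\text{the join of the values of the finite traces in }\mathrm{tr}(M). \tag{5}$$

To see this, take the formula of Lemma 4 and expand each label and test as the join of $0$ and its singletons. Every finite generating trace of $\mathrm{tr}(M)$ appears. Each other product collapses at its first $0$ or mismatch of states. It becomes either $0$ or the value of an incomplete trace of $M$. Finally, closure only adds traces whose values are below values already present.

**Part 1.** By (5), $\mathrm{Fin}(M)\le\mathrm{Fin}(N)$.

Split each edge of $M$ into parallel edges labelled by single events. This does not change the equations. Every live word is now a path of $G$, because a mismatch between $g_n$ and $g_{n+1}$ gives
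$$\hat g_1\cdots\hat g_{n+1}\top=\hat g_1\cdots\hat g_n0\le\mathrm{Pre}(M).$$
So every live word lies in $\mathrm{tr}(M)\subseteq\mathrm{tr}(N)$.

Extend $N$ to $N'$ by adding a node with tests $\langle0,1\rangle$ and an $\alpha$-loop. Add an edge labelled $s_j\alpha$ from each old node $j$ to the new node. Since $s_j\alpha\top\le s_j\top$, we have $[N']=[N]$. Every infinite trace of $N$, including those added by abort closure, follows an infinite path of $N'$. Lemma 5 gives
$$[M]=\mathrm{Fin}(M)\vee\mathrm{Inf}(M)\le\mathrm{Fin}(M)\vee\mathrm{Inf}(N')\le[N].$$

**Systems in the trace model.** In $\mathbb T_G$, the command $A^\infty_i$ is the set of nonempty finite or infinite paths that follow a path from $i$. Indeed, these sets solve $x=Ax$. Conversely, take a trace in any solution and remove its events one at a time. This shows that it follows a path. It cannot be terminated or aborted, because $Ax$ has no trace of length zero.

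Together with (5), this shows $[M]=\mathrm{tr}(M)$ in $\mathbb T_G$.

A path following $M\parallel N$ splits, event by event, into paths following $M$ and $N$. Hence (S) holds in $\mathbb T_G$ for systems of any size. By §3, every term $e$ has value $\mathrm{tr}(M_e)$ in $\mathbb T_G$.

**Part 2.** All label operations in §3 can be computed on sets of states and events. So $M_e$ and $M_f$ are systems over $G$ that do not depend on the algebra. The hypothesis says $\mathrm{tr}(M_e)\subseteq\mathrm{tr}(M_f)$. By Theorem 1 and part 1, in $C$ we have
$$e\le[M_e]\le[M_f]=f .$$

**Part 3.** We have checked (S) in $\mathbb T_G$. For (R), let $k\le\alpha\alpha^*$ in $\mathbb T_G$. Removing one block at a time, as above, shows that $k^\infty$ consists of:

* infinite concatenations of terminated paths of $k$;
* finite such concatenations followed by an incomplete trace of $k$.

For $k=c\parallel d$, each block splits into equally long blocks of $c$ and $d$. This proves (R).

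The proof of 2(b) uses (R) only for $\hat V_p$ and $\hat V'_q$, so the stated instances suffice. They are necessary because they are themselves refinements between finite terms that hold in $\mathbb T_G$. The same argument applies to (S), since $\mathrm{Inf}(M)$ is the value of $M$ with all its tests set to $0$.

**Part 4.** By parts 2 and 3, the problem is to decide $\mathrm{tr}(M_e)\subseteq\mathrm{tr}(M_f)$. In Lemma 7, each new automaton has size at most $2^{O(|G|)}$ times the product of the sizes of its operands. Automata for the trace sets are obtained by also recording the current state of $G$ and adding a sink for abort. They can all be built in exponential time. Inclusion of finite-word and Büchi automata is in PSPACE [16], so the problem is in EXPSPACE.

For hardness, take a one-state graph, and let $E$ be a regular expression with intersection over its events. The terminated traces of $E$ are exactly the words of its language. Thus $\alpha^*\le E$ in $\mathbb T_G$ if and only if $E$ is universal. Universality of such expressions is EXPSPACE-hard [17]. ∎

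## 7. Proof of Theorem 3

Say that $c$ *aborts on* an infinite path $w$ if $u\dagger\in c$ for some prefix $u$ of $w$.

### 7.1 The axioms of [1]

Take Aczel's trace model with one state, and change only parallel composition. Let $c\parallel_0d$ be $c\cap d$ with those infinite traces removed on which neither $c$ nor $d$ aborts. This is a closed set.

The operation is commutative and preserves all unions, including the empty one. Its identity is $\mathit{skip}=\top\ge1$. It is associative: on finite traces it is intersection, and an infinite trace lies in either bracketing exactly when it lies in all three operands and at least two abort on it.

On tests and steps the operation is $\wedge$, so its step identity is $\mathcal E=\alpha$. The definition directly gives
$$tc\parallel_0t'd=(t\wedge t')(c\parallel_0d),\qquad ac\parallel_0bd=(a\wedge b)(c\parallel_0d),\qquad ac\parallel_01=0 .$$
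Thus all the axioms for parallel in [1] hold, except possibly (I). But $\alpha^\infty\parallel_0\alpha^\infty$ has no infinite trace, whereas $(\alpha\parallel_0\alpha)^\infty=\alpha^\infty$ does. So (I) fails.

Taking parallel to be $\cap$ instead satisfies all these axioms and (I). Hence (I) is independent.

### 7.2 The later axioms

Aczel's trace model satisfies the axioms of [3, 4, 5], including (1) and (I). Define $\parallel_1$ like its $\parallel$, with one change: two infinite paths may be combined only if at least one has finitely many program events. Closure is applied as before.

We check that every axiom other than (I) survives. Those not mentioning parallel are unaffected.

The commands $c\parallel_1d$ and $c\parallel d$ have the same finite traces. For each binary operation, the finite traces of the result depend only on those of its operands. So it suffices to consider an infinite trace on one side of a law, on which that side does not abort. If such a trace is a product, neither operand aborts on its component. The laws are then checked as follows.

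* The restriction is symmetric and depends only on the two paths. This preserves commutativity, distribution over nonempty joins, the test laws, and weak interchange with $\Cap$.
* The restriction ignores finite prefixes. This preserves the atomic, fixed-length and weak interchange laws with sequential composition.
* Either bracketing of a triple product requires that at most one of the three paths has infinitely many program events. This gives associativity.
* The operations $\parallel_1$ and $\parallel$ agree if an operand is $\top$, a step, or below $\epsilon^\omega$. This covers abort-strictness, the unit laws, the laws for steps, and the laws involving $c\parallel1$, $c\parallel\epsilon^n$ or $c\parallel\epsilon^\infty$.
* The law $\alpha^\omega\parallel_1\alpha^\omega=\alpha^\omega$ follows from $c\parallel_1d\subseteq c\parallel d$ and the unit law.

With two states $p,q$, take
$$a=\{\pi(p,q),\epsilon(q,p)\},\qquad b=\{\epsilon(p,q),\pi(q,p)\}.$$
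Every infinite trace of $a^\infty$ or $b^\infty$ has infinitely many program events. So $a^\infty\parallel_1b^\infty$ has no infinite trace. But $(a\parallel_1b)^\infty=\{\pi(p,q),\pi(q,p)\}^\infty$ has one. Thus (I) fails, which completes part 1.

With one state, the only steps are $0,\pi,\epsilon,\alpha$, and (I) holds for $\parallel_1$. If $a\parallel b=0$, both sides are $0$. Otherwise, after possibly exchanging $a$ and $b$, we have $\epsilon\le b$ and $a\parallel b=a$. Then
$$(a\parallel_1b)^\infty=a^\infty=a^\infty\parallel_1\epsilon^\infty\le a^\infty\parallel_1b^\infty ,$$
and the reverse inequality always holds.

In this model $(\pi\epsilon)^\infty\parallel_1(\epsilon\pi)^\infty$ has no infinite trace, so it differs from $\pi^\infty$. With the ordinary $\parallel$ the two are equal. This proves part 2.

### 7.3 Countability

Let $G$ have one state and two events, with $\parallel$ equal to $\Cap$. Consider the closed trace sets whose infinite part is Borel. Identify two of them if their finite traces agree and their infinite parts differ by a null set for the fair-coin measure.

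This identification respects countable unions, countable intersections, sequential composition and $\Cap$. For composition, note that there are countably many finite words, and that prefixing preserves null sets.

Every family in the quotient has a countable subfamily with the same upper bounds. To find it, cover all the finite traces of the family and maximise the measure of the union. The dual statement holds for lower bounds. So the quotient is a complete lattice, and its infinitary axioms follow from their countable instances in $\mathbb T_G$. It is therefore a $G$-algebra. It satisfies (S) by the argument for $\Cap$ in §3.

For each infinite word $w$, let $M_w$ be a single path labelled $w$, with all tests $0$. In $\mathbb T_G$,
$$\alpha^\infty=\bigvee_w[M_w].$$
In the quotient, $[M_w]\le\hat w_1\cdots\hat w_n\top$, and the infinite part of the right side has measure $2^{-n}$. So each $[M_w]$ has null infinite part. Their join equals a countable subjoin, so it also has null infinite part. But the infinite part of $\alpha^\infty$ has measure $1$. Hence $\alpha^\infty\not\le\bigvee_w[M_w]$, which proves part 3. ∎
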